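\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exm}{Example}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Qz}{\mathbb{Q}}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Fz}{\mathbb{F}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Infinitely many modular data in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many modular data which have the same dimension, the same
$T$-matrix and pairwise non isomorphic fusion algebras. This answers a question of Cuntz,
whose definition allows negative structure constants.
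The $S$-matrices have entries in $\mathbb{Q}(\sqrt5)$. Quadratic irrationalities are
unavoidable: in each dimension, only finitely many $S$-matrices have no quotient of two norms
of degree two over $\mathbb{Q}$.
We also show that the number and the largest size of the rational modular data with nonnegative
structure constants grow doubly exponentially with the dimension.
\end{abstract}

\maketitle

\section{Introduction}

A modular datum is a pair of matrices $S,T$ which represents $\SL_2(\Zz)$ and for which
Verlinde's formula yields integers. Such pairs come from conformal field theories, from
quantum doubles, and from the Fourier matrices of reflection groups. In the last case some of
the integers may be negative. Any attempt at a classification starts with the question whether
each dimension contains only finitely many modular data. Gannon \cite[Section II]{Ga} asked this
for nonnegative structure constants. Cuntz \cite[Sections 1, 2]{Cu} asked it for arbitrary
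integral structure constants, and proved that there are finitely many rational $S$-matrices
in each dimension.

For the modular data of modular tensor categories, finiteness is a theorem of Bruillard, Ng, Rowell
and Wang \cite{BNRW}, and Li \cite{Li} has recently given explicit bounds.
Both proofs use the Cauchy theorem, which says that the primes dividing $S_{00}^{-2}$ divide the order
of $T$. The classifications in low dimension \cite{NRW,At} also impose conditions
that come from categories. To our knowledge, the question has remained open for the matrices alone.

Here we answer the question of Cuntz: {\it there is a dimension in which infinitely many
fusion algebras come from modular data} (Theorem \ref{main}). Our $S$-matrices are real, have
entries in $\Qz(\sqrt5)$ and share one $T$-matrix of order $20$. They all define the same
representation of $\SL_2(\Zz/20\Zz)$. They are the values of one matrix of rational functions
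at certain powers of the golden ratio.

We then prove a converse (Theorem \ref{finite}). In each dimension there are only finitely many
$S$-matrices for which no quotient $S_{0i}^2/S_{0j}^2$ is a quadratic irrationality. In particular,
there are only finitely many whose field has odd degree. The examples of Theorem \ref{main} have negative
structure constants, so Gannon's form of the question is not settled here; Theorem \ref{finite}
reduces it to the quadratic case.

The last result concerns the rational data which are the subject of \cite{Cu}. The known bound
for their size $S_{00}^{-2}$ comes from Egyptian fractions and is doubly exponential
in the dimension $n$ (see \cite{Cu,BR,ABPP}). We show that this is the true order of growth,
and that the number of fusion algebras is doubly exponential too, even if $T^2=1$ and the
structure constants are nonnegative (Theorem \ref{growth}). For modular categories, the size is at
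most $\exp\exp(\varepsilon n)$ for every $\varepsilon>0$ and large $n$ \cite[Theorem 1.1]{Li}.
So that bound does not follow from Gannon's axioms either.

Both constructions use an operation which we call inflation and introduce in Section \ref{secinf}.
It develops two constructions of Cuntz \cite[Propositions 4.5 and 5.1]{Cu}. The idea of
assembling a datum from a direct sum of representations which share the unit also underlies the grafting
of Evans and Gannon \cite{EG}. We close with some open questions. The appendix contains a datum
of dimension $6$ needed in Section \ref{secfam}.

\section{Modular data}

Matrices are indexed by a finite set $I$ of {\bf labels} with a distinguished element $0$, and
$e_i$, $i\in I$, is the standard basis. We use the definition of \cite{Cu}.

\begin{defi}
A {\bf modular datum} of dimension $|I|$ is a pair of complex matrices $S,T$ such that
\begin{enumerate}
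\item $S$ is unitary and symmetric, and $f_i:=S_{0i}>0$ for all $i$,
\item $T$ is diagonal of finite order, and $(ST)^3=S^2$,
\item $N_{ij}^k:=\sum_l S_{li}S_{lj}\overline{S_{lk}}/f_l\in\Zz$ for all $i,j,k$.
\end{enumerate}
It is {\bf nonnegative} if all $N_{ij}^k\ge0$. We call $d_i:=f_i/f_0$ the {\bf degrees},
$f_i^{-2}$ the {\bf norms} and $f_0^{-2}$ the {\bf size}, and we put $D:=1/f_0$.
\end{defi}

The $N_{ij}^k$ are the structure constants of the {\bf fusion algebra}, a ring with basis $I$ and
unit $0$. Isomorphisms of fusion algebras are required to preserve the basis.
The characters of the fusion algebra are $s_k(i):=S_{ki}/f_k$, and
$f_k^{-2}=\sum_i|s_k(i)|^2$. Hence it determines $S$ up to permutations of rows and columns.
For a nonnegative datum, the Perron--Frobenius theorem gives $|s_k(i)|\le d_i$.

The finiteness question has to be read as a question about $S$:

\begin{exm}
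The matrix $S$ with rows $\frac12(1,1,\sqrt2)$, $\frac12(1,1,-\sqrt2)$, $\frac12(\sqrt2,-\sqrt2,0)$
forms a modular datum with $T=\diag(t,-t,t^{-2})$ for every root of unity $t$.
\end{exm}

\begin{defi}
A {\bf predatum} is a pair $(S,T)$ satisfying (1) and (2) with $S$ real. Thus $S^2=(ST)^3=1$. We
write $N_{ijk}:=\sum_l S_{il}S_{jl}S_{kl}/f_l$ for its structure constants, which need not be integers.
\end{defi}

Let $K:=\Qz(\sqrt5)$, let $\sigma$ be its nontrivial automorphism, and put $\varphi:=(1+\sqrt5)/2$.

\begin{lem}\label{gal}
If a predatum has $S$ with entries in $K$ and $\sigma(S)=GS$ for a signed permutation matrix $G$, then
all $N_{ijk}$ are rational.
\end{lem}

\begin{proof}
The automorphism $\sigma$ permutes the summands of $\sum_l S_{li}S_{lj}S_{lk}/S_{l0}$.
\end{proof}

Let $B$ be a square matrix over a field with $BB^T=1$, and with a distinguished row $0$ and column $0$
without zeros. We put
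\[ \chi_c(a):=\frac{B_{ac}}{B_{0c}},\quad
M_{aa'a''}:=\sum_c\frac{B_{ac}B_{a'c}B_{a''c}}{B_{0c}},\quad
M^*_{cc'c''}:=\sum_a\frac{B_{ac}B_{ac'}B_{ac''}}{B_{a0}}. \]

\begin{lem}\label{rankone}
Suppose that a subring $\Lambda$ contains all $\chi_0(a)$, all $1/B_{0c}$ and all
$\Delta_{ac}:=B_{ac}-\chi_0(a)B_{0c}$. Then it contains all $\chi_c(a)$ and all $M_{aa'a''}$.
\end{lem}

\begin{proof}
We have $\chi_c(a)=\chi_0(a)+\Delta_{ac}/B_{0c}$. Substituting
$B_{ac}=\chi_0(a)B_{0c}+\Delta_{ac}$ in the first and then in the second factor gives
\[ M_{aa'a''}=\chi_0(a)\delta_{a'a''}+\chi_0(a')\bigl(\delta_{aa''}-\chi_0(a)\delta_{0a''}\bigr)
+\sum_c\Delta_{ac}\Delta_{a'c}\chi_c(a''). \qedhere\]
\end{proof}

\begin{rem}
For $\Lambda=\Zz$, the condition on $\Delta_{ac}$ is the congruence which defines the congruence
multiplication tables of \cite{Cu}. So their structure constants are automatically integers. This
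answers Question 8 of \cite[Section 7]{Cu}.
\end{rem}

\section{Inflation}\label{secinf}

\subsection{Definition}

Let $A:=\Fz_2^2$ with the standard scalar product.

\begin{defi}
An {\bf inflating matrix} is a rational orthogonal matrix $B$ whose row $0$ and column $0$ are
positive, together with a partition of the other columns into {\bf triples} and a bijection
$c\mapsto\bar c$ from each triple to $A\setminus\{0\}$. We write $c\sim c'$ if $c$ and $c'$ lie in
the same triple, and $\beta:=1/B_{00}$.
\end{defi}

Let $(S,T)$ be a predatum with $T_{00}=1$. Its {\bf inflation} $(\tilde S,\tilde T)$ by $B$ has three kinds of
labels: the rows $a$ of $B$, the labels $i\in I\setminus\{0\}$, and the pairs $(c,k)$ with
$c\ne0$ a column of $B$ and $k\in A$. The distinguished label is the row $0$. The matrix $\tilde T$ has the
entries $1$, $T_{ii}$ and $(-1)^{k\cdot\bar c}$ respectively. The symmetric matrix $\tilde S$ has the entries
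\begin{gather*}
\tilde S_{aa'}=B_{a0}B_{a'0}f_0,\qquad \tilde S_{ai}=B_{a0}f_i,\qquad \tilde S_{ij}=S_{ij},\\
\tilde S_{a,(c,k)}=\tfrac12B_{ac},\qquad
\tilde S_{(c,k),(c',k')}=\tfrac14(-1)^{k\cdot\bar c'+k'\cdot\bar c}\quad(c\sim c'),
\end{gather*}
and all its other entries are zero.

\begin{lem}\label{formulas}
The inflation is a predatum with $\tilde D=\beta^2D$ and with degrees $\chi_0(a)$, $\beta d_i$ and
$\frac12\beta^2DB_{0c}$. Up to the order of the indices, its only possibly nonzero structure constants are
\begin{gather}
\tilde N_{aa'a''}=M_{aa'a''},\qquad \tilde N_{aii}=\chi_0(a),\notag\\
\tilde N_{a,(c,k),(c,k')}=\tfrac14\Bigl(\chi_0(a)+\sum_{e\sim c}(-1)^{(k+k')\cdot\bar e}\chi_e(a)\Bigr),\label{Na}\\
\tilde N_{ijl}=\beta N_{ijl},\qquad \tilde N_{i,(c,k),(c,k')}=\tfrac14\beta d_i,\label{Nb}\\
\tilde N_{(c,k),(c',k'),(c'',k'')}=\tfrac18\Bigl(\beta DM^*_{cc'c''}
+\sum_{e\sim c}(-1)^{(k+k'+k'')\cdot\bar e}/B_{0e}\Bigr),\label{Nc}
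\end{gather}
where the last sum is present only if $\{c,c',c''\}$ is a triple.
\end{lem}

\begin{proof}
Embed $\Rz^I$ into the new space by identifying $e_0$ with $\sum_aB_{a0}e_a$. For $c$ in a fixed
triple and $h\in A$, put
\[ [0,\bar c]:=\sum_aB_{ac}e_a,\qquad [\bar c,h]:=\tfrac12\sum_k(-1)^{k\cdot h}e_{(c,k)}. \]
Taken over all triples, these vectors form an orthonormal basis of the complement of $\Rz^I$.
On $\Rz^I$ the pair $(\tilde S,\tilde T)$ acts as $(S,T)$. Moreover $\tilde S[g,h]=[h,g]$ and
$\tilde T[g,h]=[g,g+h]$. Hence $\tilde S^2=(\tilde S\tilde T)^3=1$. The row $0$ of $\tilde S$ has the positive
entries $B_{00}B_{a0}f_0$, $B_{00}f_i$ and $\frac12B_{0c}$, which gives $\tilde D$ and the degrees.

The matrix $(\tilde N_{all'})_{l,l'}$ equals $\tilde S\diag(\tilde S_{al}/\tilde S_{0l})\tilde S$.
The diagonal factor is $\chi_0(a)$ on $\Rz^I$ and $\chi_g(a)$ on $[g,h]$, where we identify
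the triple with $A\setminus\{0\}$. So the product is $\chi_0(a)$ on $\Rz^I$ and $\chi_h(a)$ on $[g,h]$.
This gives all constants which involve a label $a$.

Now take three labels of the other two kinds. In Verlinde's formula, the labels $a$ contribute
$\beta f_if_jf_l/f_0$, $0$, $\frac14\beta d_i\delta_{cc'}$ or $\frac18\beta DM^*_{cc'c''}$, according
as $0,1,2$ or $3$ of the given labels are pairs. The labels in $I\setminus\{0\}$ contribute only in the first case,
and give the remaining terms of $\beta N_{ijl}$. The labels $(e,l)$ contribute only in the
last case, if $e\sim c\sim c'\sim c''$. The sum over $l$ then vanishes unless
$\bar c+\bar c'+\bar c''=0$, and we get (\ref{Nc}).
\end{proof}

\begin{lem}\label{iterate}
Let $\tilde S$ arise from $S$ by finitely many inflations, and let $\beta$ be the product of the
corresponding numbers $1/B_{00}$. Then $\Rz^I$ embeds isometrically into the new space as follows.
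The $e_i$, $i\ne0$, remain labels. The vector $e_0$ becomes a rational vector with positive coordinates at the
new labels of the form $a$, and zeros elsewhere. We have $\tilde S=S\oplus S_1$ with $S_1$ rational.
The new distinguished basis vector is $e_0/\beta+\xi$ with $\xi\perp\Rz^I$, and $\tilde S\xi$ has
positive coordinates at the new labels of the form $(c,k)$, and zeros elsewhere.
\end{lem}

\begin{proof}
For one inflation, $\xi=\sum_{c\ne0}B_{0c}[0,\bar c]$. The general case follows by induction.
\end{proof}

\subsection{Clearing denominators}

We need three kinds of inflating matrices. All of them are symmetric, so $M=M^*$.

\begin{exm}\label{Bs}
For an integer $s\ge2$, let
\[ B(s):=\frac1{1+s^2}\begin{pmatrix}1&s\\ s&-1\end{pmatrix}\otimes\begin{pmatrix}1&s\\ s&-1\end{pmatrix}, \]
with rows and columns indexed by $A$. Then $\beta=1+s^2$ and $B_{0c}=s^{|c|}/\beta$, where $|c|$ is the
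number of ones in $c$. The numbers $\chi$ and $M$ are products of the corresponding numbers for the two factors.
For one factor,
\[ \chi_c(0)=1,\quad\chi_0(1)=s,\quad \chi_1(1)=-1/s,\]
\[ M_{000}=M_{011}=1,\quad M_{001}=0,\quad M_{111}=s-1/s. \]
\end{exm}

\begin{exm}\label{B3}
Let $B'$ be the reflection of $\Rz^4$ with row and column $0$ equal to $\frac16(1,1,3,5)$. Its other entries are
$\delta_{ac}-b_ab_c/30$, where $(b_1,b_2,b_3)=(1,3,5)$. Here $\beta=6$ and
$\Delta_{ac}=\delta_{ac}-b_ab_c/5$ for $a,c\ne0$. By Lemma \ref{rankone}, the numbers $\chi$ and $M$ lie in
$\Zz[1/10]$.
\end{exm}

\begin{exm}\label{Had}
Let $W_\ell:=2^{-\ell}((-1)^{a\cdot c})_{a,c\in\Fz_2^{2\ell}}$. We identify $\Fz_2^{2\ell}$ with $\Fz_4^\ell$ and
take the sets of nonzero vectors of the lines as triples. Then $\beta=2^\ell$, $\chi_c(a)=(-1)^{a\cdot c}$, and
$M_{aa'a''}$ is $1$ if $a+a'+a''=0$ and $0$ otherwise.
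\end{exm}

\begin{lem}\label{pos}
Inflation by $B(s)$ or by $W_\ell$ preserves nonnegativity. If all $N_{ijk}$, all $d_i$ and $D$ lie in
$2^{-C}\Zz$, where $C\ge0$, then the inflation by $W_{C+3}$ is a modular datum.
\end{lem}

\begin{proof}
For $B(s)$, the number (\ref{Na}) is a product of two factors taken from $0$, $1$ and $\frac12(s\pm1/s)$.
For the triple, (\ref{Nc}) equals $\frac\beta8\bigl(D-1+(1\pm1/s)(1\pm1/s)\bigr)$, and $D\ge1$.
For $W_\ell$, the number (\ref{Na}) is the mean value of a character of $A$, so it is $0$ or $1$. For a
triple, (\ref{Nc}) equals $2^{\ell-3}(D+3)$ or $2^{\ell-3}(D-1)$. The remaining constants can be read off from
Lemma \ref{formulas}.
\end{proof}

\begin{prop}\label{clear}
Let $(S,T)$ be a predatum with $T_{00}=1$ for which all $N_{ijk}$, all $d_i$ and $D$ lie in $\Zz[1/30]$. Then
finitely many inflations turn it into a modular datum.
\end{prop}

\begin{proof}
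Inflate by $B'$ and put $\Lambda=\Zz[1/10]$. By Lemma \ref{formulas}, each of the new numbers $\tilde N$,
$\tilde d$, $\tilde D$ has the form $\lambda+\lambda'\beta y$, where $\lambda,\lambda'\in\Lambda$ and $y$ is one of the old
numbers. Since $3\mid\beta$, after finitely many steps all numbers lie in $\Zz[1/10]$. The same argument
with $B(2)$, $\beta=5$ and $\Lambda=\Zz[1/2]$ removes the prime $5$. Now apply Lemma \ref{pos}.
\end{proof}

\section{An infinite sequence of modular data in one dimension}\label{secfam}

We will conjugate one modular datum by a rational orthogonal matrix $U(x)$ which commutes with $T$.
The matrix $U(x)$ is chosen so that the structure constants are Laurent polynomials in $x$. They
will then be integers at all units $x$ which are congruent to $1$ modulo a suitable number.

\subsection{An orthogonal matrix of rational functions}

Put
\[ E:=x+x^{-1},\qquad L:=x-x^{-1},\qquad
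E_\pm:=\varphi^{\pm1}x+\varphi^{\mp1}x^{-1}=\tfrac12(\sqrt5E\pm L). \]
Then $L^2+4=E^2$, and
\[ P:=E_+E_-=E^2+1,\qquad E_+^2+E_-^2=3E^2-2. \]
The function $EP$ has six zeros in $\Cz^\times$, all simple and none real. We call $x$ {\bf admissible} if
$x=\varphi^\nu$ with $\nu\ge0$ even. In this case $\sigma(x)=x^{-1}$, $E\in\Zz$ and $L,E_\pm\in\sqrt5\,\Zz$.

Let $V=\Rz^8$ with orthonormal basis $v_1,\dots,v_8$, and put
\[ r:=\frac{E_-v_1+E_+v_2+\sqrt8\,v_3}{\sqrt3}-Ev_4,\qquad
m:=\frac{v_4+\sqrt5\,v_5}{\sqrt6},\qquad m':=\frac{\sqrt5\,v_4-v_5}{\sqrt6}. \]
Then $\langle r,r\rangle=2P$. Let $H$ be the reflection $v\mapsto v-\langle v,r\rangle r/P$. Let $R$ be the rotation
\[ m\mapsto(2m-Lv_6)/E,\qquad v_6\mapsto(Lm+2v_6)/E, \]
which fixes the vectors orthogonal to $m$ and $v_6$. We define
\[ F(x):=RH,\qquad F_1:=F(1). \]
Note that $F_1$ is the reflection $H$ at $x=1$, so it fixes $v_5,\dots,v_8$. A second orthonormal basis of $V$ is
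\begin{gather*}
t_0:=\sqrt{\tfrac25}\,(m+v_7)+\frac{v_8}{\sqrt5},\qquad t_1:=\frac{m-v_7}{\sqrt2},\qquad
t_2:=\frac{m+v_7}{\sqrt{10}}-\frac{2v_8}{\sqrt5},\\
t_3:=\frac{m'+v_6}{\sqrt2},\qquad t_4:=\frac{m'-v_6}{\sqrt2},\qquad t_5:=v_1,\qquad t_6:=v_2,\qquad t_7:=v_3.
\end{gather*}
Finally, put $(n_1,\dots,n_8):=(1,1,10,15,3,2,10,5)$, and let $V_\Qz$ be the $\Qz$-span of the vectors
$\sqrt{n_c}\,v_c$. It contains $\sqrt{10}\,m$ and $\sqrt2\,m'$, and it has the basis
$t_0,\sqrt5\,t_1,t_2,\dots,t_6,\sqrt{10}\,t_7$.

\begin{lem}\label{F}
\begin{enumerate}
\item Write $F(x)^Tt_0=\sum_cu_cv_c$ and $\kappa:=F(x)v_4=\sum_j\kappa_jt_j$. Then
\begin{gather*}
u_1=\frac2{3\sqrt5E_+},\quad u_2=\frac2{3\sqrt5E_-},\quad u_3=\frac{4\sqrt{10}}{15P},\quad
u_4=\frac2{\sqrt{15}EP},\\
u_5=\frac2{\sqrt3E},\quad u_6=\sqrt{\tfrac25}\,\frac LE,\quad u_7=\sqrt{\tfrac25},\quad u_8=\frac1{\sqrt5},\\
\kappa_0=u_4,\quad\kappa_1=\frac1{\sqrt3EP},\quad\kappa_2=\frac1{\sqrt{15}EP},\quad
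\kappa_3=\frac1{\sqrt3EE_+},\quad\kappa_4=\frac1{\sqrt3EE_-},\\
\kappa_5=\frac E{\sqrt3E_+},\quad\kappa_6=\frac E{\sqrt3E_-},\quad\kappa_7=\frac{\sqrt8E}{\sqrt3P}.
\end{gather*}
\item For admissible $x$, the map $F(x)$ preserves $V_\Qz$.
\item In $\Cz^\times$, the entries and the $2\times2$ minors of $F(x)$ have at most simple poles, and these
lie at zeros of $EP$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $v_4=(m+\sqrt5\,m')/\sqrt6$ and
\[ Hv_4=v_4+\frac EP\,r=\frac E{\sqrt3E_+}v_1+\frac E{\sqrt3E_-}v_2+\frac{\sqrt8E}{\sqrt3P}v_3+\frac1Pv_4. \]
The formulas now follow from
\[ F^Tt_0=\sqrt{\tfrac25}\Bigl(\frac{2(Hv_4+\sqrt5\,v_5)}{\sqrt6E}+\frac LEv_6+v_7\Bigr)+\frac{v_8}{\sqrt5},\qquad
Rv_4=\frac{2m-Lv_6+\sqrt5E\,m'}{\sqrt6E}, \]
together with $\sqrt5E\mp L=2E_\mp$.

(2) The vector $\sqrt{15}\,r$ lies in $V_\Qz$, and $R$ preserves the $\Qz$-span of $\sqrt{10}\,m$ and $\sqrt2\,v_6$.

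(3) At a zero of $E$, the matrix $H$ is regular and $R$ is a plane rotation of determinant $1$ with a simple pole.
At a zero of $P$, the matrix $R$ is regular and $H$ has a simple pole with residue of rank one. In both
cases the claim follows from the Cauchy--Binet formula.
\end{proof}

\subsection{A predatum of dimension 111}

Put $\zeta:=\exp(2\pi i/5)$ and $\mathcal C:=\{1,2,3,5,8\}$. We take the following labels and entries of a
diagonal matrix $T'$.
\begin{enumerate}
\item There are $21$ labels with entry $1$. We embed $V$ in their span. The vectors $t_0,t_2,\dots,t_6$ are single
labels, $\sqrt5\,t_1$ is the sum of five labels, and $\sqrt{10}\,t_7$ is the sum of the other ten.
So $V_\Qz$ is the set of rational vectors in $V$. The distinguished label is $t_0$.
\item For each $c\in\mathcal C$ there are $4n_c$ labels, half with entry $1$ and half with entry $-1$. Let
$y_c$ be their sum divided by $\sqrt{4n_c}$.
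\item There are ten labels $(g,k)$, where $g\in\Fz_5^\times/\{\pm1\}=\{1,2\}$ and $k\in\Fz_5$, with entry $\zeta^k$.
\end{enumerate}
For $(g,h)\in\Fz_5^2\setminus\{0\}$ we define twelve orthonormal vectors $[g,h]=[-g,-h]$ by
\[ [0,1]:=\frac{v_7+v_6}{\sqrt2},\quad[0,2]:=\frac{v_7-v_6}{\sqrt2},\quad
[g,h]:=\frac1{\sqrt5}\sum_k\zeta^{kh/g}e_{(g,k)}\quad(g\ne0). \]
Then $T'[g,h]=[g,g+h]$. Let $S'$ be the linear map which
\begin{itemize}
\item fixes $F_1v_4$,
\item exchanges $F_1v_c$ and $y_c$ and fixes $T'y_c$, for each $c\in\mathcal C$,
\item sends $[g,h]$ to $[h,-g]$,
\item agrees with $T'$ on the orthogonal complement of all these vectors.
\end{itemize}
In particular,
\begin{equation}\label{S67}
S'v_7=\frac1{\sqrt{10}}\sum_k(e_{(1,k)}+e_{(2,k)}),\qquad
S'v_6=\frac1{\sqrt{10}}\sum_k(e_{(1,k)}-e_{(2,k)}),
\end{equation}
\begin{equation}\label{cos}
S'_{(g,k),(g',k')}=\tfrac25\cos\bigl(\tfrac{2\pi}5(kg'/g+k'g/g')\bigr).
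\end{equation}
Let $G'$ be the permutation of labels which exchanges $t_3$ with $t_4$ and $(1,k)$ with $(2,-k)$. On $V$ it is the
reflection in $v_6$.

\begin{lem}\label{Sprime}
The pair $(S',T')$ is a predatum, $S'$ has entries in $K$, and $\sigma(S')=G'S'$. The structure constants, the degrees
and $D$ lie in $\Zz[1/30]$.
\end{lem}

\begin{proof}
Each of the four items describes $S'$ on $T'$-invariant subspaces, and these are mutually orthogonal.
On the first and the last we have $S'=T'$ and $T'^2=1$. On the second, $S'$ and $T'$ are two different
transpositions of three basis vectors. The third is a permutation representation of $\mathrm{PSL}_2(\Fz_5)$. So
$S'^2=(S'T')^3=1$, and $S'$ is real and symmetric by (\ref{S67}) and (\ref{cos}).

Outside the third subspace, $G'$ is the identity. There $S'$ is rational, since the vectors $\sqrt{n_c}F_1v_c$ and
$\sqrt{n_c}\,y_c$ are rational. On the third subspace, $S'$ maps the rational vector $\sqrt{10}\,v_7$ to a rational
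vector fixed by $G'$. It maps $\sqrt2\,v_6$ to $\sqrt5$ times a rational vector negated by $G'$.
In (\ref{cos}), the substitution $(g,k)\mapsto(2g,-k)$ doubles the angle, which is also the effect of $\sigma$.
Hence $\sigma(S')=G'S'$.

Since $t_0=\sum_cu_c(1)F_1v_c$ and $u_6(1)=0$, we have
\[ S't_0=u_4(1)\kappa(1)+\sum_{c\in\mathcal C}u_c(1)y_c+u_7S'v_7. \]
At $x=1$ we have $E=2$, $E_\pm=\sqrt5$ and $P=5$. By Lemma \ref{F}, all coordinates of $S't_0$ are therefore positive units of
$\Zz[1/30]$. All entries of $S'$ are integral over $\Zz[1/30]$. The last assertion now follows from Lemma \ref{gal}.
\end{proof}

\subsection{The sequence}

By Proposition \ref{clear}, finitely many inflations turn $(S',T')$ into a modular datum $(S'',T'')$. We use the
embedding of Lemma \ref{iterate}, so the distinguished basis vector of $S''$ is $e_0''=t_0/\beta+\xi$. If we extend
$G'$ by the identity on the new labels, then $\sigma(S'')=G'S''$.

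Let $(S^\circ,T^\circ)$ be the modular datum of the appendix, with labels $0,b,Y_1,Y_2,X_1,X_2$, and let
$p_\pm:=(e_0\pm e_b)/\sqrt2$. The tensor product
\[ S(1):=S^\circ\otimes S'',\qquad T:=T^\circ\otimes T'' \]
is a modular datum with distinguished basis vector $\omega:=e_0\otimes e_0''$, and $T$ has order $20$. We embed $V$ isometrically
into its space by
\[ \iota(v_6):=p_-\otimes v_6,\qquad \iota(v_c):=p_+\otimes v_c\quad(c\ne6). \]
Let $U(x)$ act as $\iota F(x)F_1^{-1}\iota^{-1}$ on $\iota(V)$ and as the identity on $\iota(V)^\perp$. We put
\[ S(x):=U(x)\,S(1)\,U(x)^T, \]
and write $f_i(x)$ for the coordinates of $S(x)\omega$.

\begin{lem}\label{row}
Each $f_i(x)$ is a positive constant times one of the functions
\[ u_4\kappa_j\quad(0\le j\le7),\qquad u_c\quad(c\ne6),\qquad x^{\pm1}/E. \]
Moreover $f_0(x)=u_4^2/(2\sqrt5\beta^2)$.
\end{lem}

\begin{proof}
We have $\sqrt2\,\omega=\beta^{-1}\iota(t_0)+\beta^{-1}p_-\otimes t_0+(p_++p_-)\otimes\xi$, and the last two
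summands are orthogonal to $\iota(V)$. Since $U^T\iota(t_0)=\iota(\sum_cu_cF_1v_c)$, we get
\begin{equation}\label{vec}
\sqrt2\,S(1)U^T\omega=S^\circ p_+\otimes z_++S^\circ p_-\otimes z_-,
\end{equation}
where
\begin{align*}
z_+&=\beta^{-1}\Bigl(u_4F_1v_4+\sum_{c\in\mathcal C}u_cy_c+u_7S'v_7\Bigr)+S''\xi,\\
z_-&=S''e_0''+\beta^{-1}u_6S'v_6.
\end{align*}
The summands of $z_+$ have disjoint supports, which cover all labels of $S''$. So each coordinate of $z_+$ is a
positive multiple of some $u_c$ with $c\ne6$; note that $u_7$ is constant. By (\ref{S67}), the coordinates of $z_-$ at the labels
$(1,k)$ and $(2,k)$ are
\[ \frac{u_7\pm u_6}{\sqrt{10}\,\beta}=\frac{1\pm L/E}{5\beta}=\frac{2x^{\pm1}}{5\beta E}. \]
Its other coordinates are positive constants. Furthermore,
\[ S^\circ p_+=\frac{p_+}{\sqrt5}+\sqrt{\tfrac25}\,(e_{Y_1}+e_{Y_2}),\qquad
S^\circ p_-=\frac{e_{X_1}+e_{X_2}}{\sqrt2}. \]
Hence the projection of (\ref{vec}) to $\iota(V)$ is $u_4\,\iota(F_1v_4)/(\sqrt5\beta)$. This is also the part
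of (\ref{vec}) supported on the labels $(0,l)$ and $(b,l)$ with $l$ in the support of some $t_j$.
Applying $U$ replaces it by $u_4\,\iota(\kappa)/(\sqrt5\beta)$ and changes nothing else. Finally
\[ \sqrt2\,\iota(\kappa)=e_0\otimes\kappa+e_b\otimes G'\kappa, \]
and the $t_j$ have nonnegative coordinates and disjoint supports. The coordinate of $t_0$ at $e_0''$ is $1/\beta$,
which gives $f_0$.
\end{proof}

\begin{thm}\label{main}
There is an even number $\nu_0>0$ such that $(S(\varphi^\nu),T)$ is a modular datum for every multiple $\nu\ge0$ of
$\nu_0$. These data have the same dimension and pairwise different sizes. In particular, there is a dimension in
which infinitely many pairwise non isomorphic fusion algebras come from modular data.
\end{thm}

\begin{proof}
The matrix $T$ acts on $\iota(V)$ as the scalar $-1$, so it commutes with $U(x)$. Hence $S(x)$ is symmetric and
$S(x)^2=(S(x)T)^3=1$. By Lemma \ref{row}, $(S(x),T)$ is a predatum for every real $x>0$. Let $N_{ijk}(x)$ be its
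structure constants.

We first show that $N_{ijk}(x)$ is a Laurent polynomial in $x$. Fix a point of $\Cz^\times$, and let $\Lambda$ be the ring of rational
functions regular at this point. By Lemmas \ref{F} and \ref{row}, the $f_i$ have no zeros in $\Cz^\times$, so
$1/f_i\in\Lambda$. If the point is not a zero of $EP$, then $S(x)$ is regular there and $N_{ijk}\in\Lambda$.
At a zero of $EP$, the function $f_0$ has a pole of order exactly two, and each $f_i$ has a pole of order at most two.
So $f_i/f_0\in\Lambda$. By Lemma \ref{F} (3) and the Cauchy--Binet formula, the $2\times2$ minors of $S(x)$ have
poles of order at most two. Therefore
\[ S_{ij}-\frac{f_i}{f_0}f_j=\frac{S_{00}S_{ij}-S_{i0}S_{0j}}{f_0}\in\Lambda. \]
Lemma \ref{rankone} now gives $N_{ijk}\in\Lambda$.

Next, let $x$ be admissible. The vectors of $\sqrt2\,\iota(V_\Qz)$ are rational, so $U(x)$ is a rational matrix by Lemma
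\ref{F} (2). We have $\sigma(S(1))=GS(1)$ with $G:=G^\circ\otimes G'$, where $G^\circ$ is as in the appendix.
Since $G^\circ p_\pm=\mp p_\pm$, the matrix $G$ acts on $\iota(V)$ as $-1$, and so commutes with $U(x)$. Hence
$\sigma(S(x))=GS(x)$, and $N_{ijk}(x)\in\Qz$ by Lemma \ref{gal}.

A Laurent polynomial with rational values at infinitely many points of $K$ has coefficients in $K$. Choose an
integer $q>0$ such that all $qN_{ijk}$ have coefficients in $\Zz[\varphi]$. Choose an even $\nu_0>0$ with
$\varphi^{\nu_0}\equiv1\pmod q$. If $x$ is a nonnegative power of $\varphi^{\nu_0}$, then
$N_{ijk}(x)-N_{ijk}(1)\in\Zz[\varphi]$. But $N_{ijk}(1)\in\Zz$, because $(S(1),T)$ is a modular datum. So
$N_{ijk}(x)\in\Zz[\varphi]\cap\Qz=\Zz$.

By Lemma \ref{row}, the size is a constant times $E^4(E^2+1)^4$, which increases strictly with $\nu$. Each fusion algebra has only
finitely many norms, so infinitely many fusion algebras occur.
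\end{proof}

\begin{rem}
The representations of $\SL_2(\Zz)$ in the theorem are conjugate to each other. They factor through
$\SL_2(\Zz/20\Zz)$, because $S^\circ$ and $S''$ are direct sums of representations of level $1,2,4,5$ or $10$.
So the congruence property does not restore finiteness.
\end{rem}

\begin{rem}
The label $(b,0)$ has degree $1$. Since $\sigma(S)=GS$, the characters $s_l$ with $l=(X_1,(g,k))$ take the
values $-x^{\pm2}$ on it. By the Perron--Frobenius bound, the data with $x>1$ have negative structure constants.
\end{rem}

\section{Modular data without quadratic irrationalities}

In the data of Theorem \ref{main}, the number $x^4$ is a quotient of two norms. We show that every infinite
set of $S$-matrices of one dimension contains such a quadratic quotient. In this section $S$ may be complex.

We use three known results. The first is the Galois symmetry \cite{dBG,CG}, whose proof does not use nonnegativity.
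The entries of $S$ generate an abelian number field, and each automorphism $\tau$ satisfies
$\tau(S)=G_\tau S=SG_\tau^T$ for a signed permutation matrix $G_\tau$. We write $\tau(S_{ij})=\pm S_{\tau i,j}$. In dimension $n$, the
field therefore has degree at most $2^nn!$.

The second is due to Dvornicich and Zannier \cite{DZ}. Suppose that $\sum_{i=1}^ka_i\zeta_i=0$, where the $\zeta_i$ are
roots of unity, the $a_i$ lie in a number field of degree $d$, and no proper nonempty subsum vanishes. Then the
orders of the $\zeta_i/\zeta_j$ are bounded in terms of $k$ and $d$.

The third is due to Corvaja and Zannier \cite[Corollary 1 and (1.3)]{CZ}. For a fixed number field and $\varepsilon>0$,
there is a constant $C$ such that all multiplicatively independent units $u,v$ satisfy
\begin{equation}\label{gcd}
\Nm(u-1,v-1)\le C\exp\bigl(\varepsilon\max(h(u),h(v))\bigr).
\end{equation}
Here $h$ is the logarithmic Weil height, and the left side is the norm of the ideal generated by $u-1$ and $v-1$.

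\begin{lem}\label{field}
For each $n$ there is a cyclotomic field which contains the norms of all modular data of dimension $n$.
\end{lem}

\begin{proof}
For $T=\diag(t_i)$, the relation $(ST)^3=S^2$ says
\[ \sum_kS_{ik}S_{kj}t_it_jt_k-S_{ij}=0\quad\text{for all }i,j. \]
Split each of these equations into minimal vanishing subsums. The quotients of two monomials in the $t_i$ which occur in the same
subsum generate a subgroup of the group $\Zz^n$ of all Laurent monomials. There are finitely many possibilities for this
subgroup. By \cite{DZ}, evaluation at $T$ is a character of it whose order is bounded in terms of $n$. By the elementary divisor theorem, this
character extends to a character of $\Zz^n$ of bounded order. The extension is again a solution of the
equations. So we may assume that the order of $T$ divides a number $M$ depending only on $n$.

Let $\tau$ be an automorphism of $\overline\Qz$ which fixes the $M$-th roots of unity, and put $G=G_\tau$. Applying $\tau$ to
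$TSTST=S$ gives $T\,GS\,T\,SG^T\,T=GS$. With the diagonal matrix $T_1:=G^TTG$, this reads $T_1(STS)T_1=SG$. Hence
\[ T_1T^{-1}\,S\,T^{-1}T_1=SG=\tau^{-1}(S). \]
The entries of row $0$ of $SG$ are real. Comparing absolute values gives $\tau^{-1}(f_i)=\pm f_i$. So all $f_i^2$ lie
in the $M$-th cyclotomic field.
\end{proof}

The sum $w$ in the next proof, and its estimate by differences of character values, also appear in Li's work on modular
categories \cite[Sections 3 and 5]{Li}. There the primes are controlled by the Cauchy theorem; we use (\ref{gcd}) instead.

\begin{thm}\label{finite}
For each $n$, only finitely many matrices $S$ occur in modular data of dimension $n$ such that no quotient of
two norms has degree two over $\Qz$. For nonnegative data, it suffices to assume that no $d_i^2$ has degree two.
\end{thm}

\begin{proof}
Let $K_n$ be the maximal real subfield of the field in Lemma \ref{field}, and let $\Gamma:=\Gal(K_n/\Qz)$. Put
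$x_j:=f_j^2\in K_n$. For $\tau\in\Gamma$, extended to $\overline\Qz$ in any way, we have $\tau(x_j)=x_{\tau j}$ and
\[ u_{j,\tau}:=\tau(x_j)/x_j=s_j(y_\tau), \]
where $y_\tau$ is the square of the basis element $\tau0$ of the fusion algebra. So $u_{j,\tau}$ is a
totally positive algebraic integer of norm $1$. Let $\eta$ be the maximum of all $u_{j,\tau}$, attained at $j=o$. For
nonnegative data we may take $o=0$. The conjugates of $u_{j,\tau}$ are of the form $u_{j',\tau}$, so
$h(u_{j,\tau})\le\log\eta$. We first bound $\eta$.

Let $J$ be the set of $j$ with $x_j/x_o\in\Qz$. For $j\notin J$, the units
\[ v_\tau:=u_{j,\tau}/u_{o,\tau}=\tau(x_j/x_o)/(x_j/x_o) \]
generate a nontrivial, torsion free, $\Gamma$-stable group. Suppose that this group is cyclic. Then a subgroup
$\Gamma_0$ of index at most two acts trivially on it. On $\Gamma_0$ the map $\tau\mapsto v_\tau$ is a homomorphism, hence
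trivial. So $x_j/x_o$ has degree two, which is excluded. Thus two of the $v_\tau$ are multiplicatively independent.
By (\ref{gcd}), the ideal $\mathfrak a_j$ generated by all $u_{o,\tau}-u_{j,\tau}$ satisfies
\[ \Nm\mathfrak a_j\le C\eta^{1/(2n)}, \]
where $C\ge1$ depends only on $n$.

For each $j\notin J$ choose some $\tau_j\in\Gamma$. Consider the element $y:=\prod_{j\notin J}(y_{\tau_j}-u_{j,\tau_j})$ of the
fusion algebra over the integers of $K_n$. Its coefficient at the unit is
\[ \sum_kx_ks_k(y)=w\prod_{j\notin J}(u_{o,\tau_j}-u_{j,\tau_j}),\qquad\text{where } w:=\sum_{k\in J}x_k. \]
Hence $w\prod_{j\notin J}\mathfrak a_j$ is an integral ideal. Since $\sum_kx_k=1$, all conjugates of $w$ lie in $(0,1]$.
If $u_{o,\tau}=\eta$, then $w\eta=\tau(w)\le1$. Therefore
\[ \eta\le1/\Nm(w)\le\prod_{j\notin J}\Nm\mathfrak a_j\le C^n\eta^{1/2}, \]
and $\eta$ is bounded.

Each norm $1/x_j$ is now a totally positive integer of $K_n$ whose conjugates are at most $\eta/x_j$. There are only finitely many
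such numbers below any given bound. So the equation $\sum_jx_j=1$ has finitely many solutions, by the usual
argument for Egyptian fractions. The $s_j(i)$ are algebraic integers of degree at most $n$ whose conjugates have
absolute value at most $\max_k1/f_k$. This leaves finitely many $S$.
\end{proof}

\section{The number of rational modular data}

We call a datum or predatum {\bf rational} if both $S$ and $T$ are rational, so that $T^2=1$.

\begin{lem}\label{core}
There are numbers $n_0$ and $C\ge5$ with the following property. For each odd $q\ge1$, there are at least $q^2$
nonnegative rational predata on the same $n_0$ labels, with $T_{00}=1$, for which
\begin{equation}\label{den}
2^Cq^6N_{ijk},\qquad2^{C-2}d_i\quad\text{and}\quad D
\end{equation}
are integers. Their $S$-matrices differ at entries outside row and column $0$.
\end{lem}

\begin{proof}
Inflate the datum $S=T=(1)$ twice by $B(2)$, which gives $D=625$, and then by $B(8)$. The result $\hat S$ is
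nonnegative. Its structure constants $\hat N$ and its degrees lie in $\Zz[1/2]$. Below, the three kinds of labels refer to the last
inflation. Let $c=(1,1)$, and let $j_\pm=(c,k_\pm)$ be two labels with $T$-entries $\pm1$. Their entry in row $0$ is $32/65$.

Replace $j_\pm$ by a set $J_\pm$ of $16$ labels with the same $T$-entry, and identify $e_{j_\pm}$ with
$\frac14\sum_{j\in J_\pm}e_j$. The complement of the old space is $Z=Z_+\oplus Z_-$, where $Z_\pm$ consists of the
vectors on $J_\pm$ with sum zero. Choose differences $w_0,\dots,w_4\in Z_+$ of five disjoint pairs of basis vectors, and one such
difference $w_-\in Z_-$. Put
\[ y:=w_0+w_-,\qquad y':=\frac1q\sum_{t=1}^4m_tw_t,\qquad\text{where } m_t\in\Zz,\quad\sum_tm_t^2=2q^2. \]
By Jacobi's four square theorem, there are at least $q^2$ choices of $y'$. The vectors $y,Ty,y'$ are orthogonal and have
length $2$. Let $S_1$ be the map on $Z$ which exchanges $y$ and $y'$, fixes $Ty$, and agrees with $T$ on their orthogonal
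complement. Then $S:=\hat S\oplus S_1$ is a rational predatum, and different $y'$ give different $S$.

For a new label $l$, let $\hat l$ be the corresponding old label. Then $Se_l=\lambda_l\hat Se_{\hat l}+z_l$ with
$z_l\in Z$ and $|z_l|\le1$. Here $\lambda_l=\frac14$ on $J:=J_+\cup J_-$, while $\lambda_l=1$ and $z_l=0$ outside $J$.
The structure constants are the values of $\Phi(u,v,w):=\sum_lu_lv_lw_l/f_l$ on these vectors. On three vectors
$\hat Se_{\hat l}$, the form $\Phi$ gives $\hat N$. It vanishes if exactly one of the three is replaced by a vector of $Z$.
For $z,z',z''\in Z$ of length at most one,
\[ \Phi(\hat Se_{\hat l},z,z')=\sum_\pm s_{j_\pm}(\hat l)\langle z_\pm,z'_\pm\rangle,\qquad|\Phi(z,z',z'')|\le\tfrac{65}8<9, \]
where $s_{j_\pm}$ are characters of $\hat S$ and $|s_{j_\pm}(\hat l)|\le\frac{65}{32}<3$. These formulas give (\ref{den}) with $C$ independent of $q$, since
the denominators of $z_l$ divide a fixed power of $2$ times $q^2$.

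It remains to check that $N_{ljj'}\ge0$ for $j,j'\in J$. There are three cases.

If $\hat l$ is a pair, then $\hat N_{\hat l\hat\jmath\hat\jmath'}\ge65\cdot625/8$ by (\ref{Nc}) and Example \ref{Bs}. So
$N_{ljj'}\ge65\cdot625/512-18>0$.

If $l$ is a label of the second kind, then $s_{j_\pm}(l)=0$, and so $N_{ljj'}=\hat N_{l\hat\jmath\hat\jmath'}/16\ge0$.

If $l=a$ is a row of $B(8)$, then $s_{j_\pm}(a)=(-1/8)^{|a|}$, and
\[ N_{ajj'}=\tfrac1{16}\hat N_{a\hat\jmath\hat\jmath'}+(-\tfrac18)^{|a|}\bigl(\delta_{jj'}-\tfrac1{16}\delta_{\hat\jmath\hat\jmath'}\bigr). \]
This is nonnegative for $\hat\jmath\ne\hat\jmath'$. For $\hat\jmath=\hat\jmath'$, formula (\ref{Na}) gives
$\hat N_{a\hat\jmath\hat\jmath}=(63/16)^{|a|}$. So $N_{ajj'}=\delta_{jj'}$ if $a=0$, and $N_{ajj'}\ge\frac{63}{256}-\frac18>0$ otherwise.
\end{proof}

\begin{thm}\label{growth}
There are constants $c_1,c_2>0$ with the following property. For all large $n$, both the largest size and the number
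of fusion algebras of the nonnegative rational modular data of dimension at most $n$ lie between
\[ \exp\exp(c_1n)\qquad\text{and}\qquad\exp\exp(c_2n). \]
\end{thm}

\begin{proof}
The upper bounds are known. The norms are integers whose inverses have sum $1$, so they are at most
$2^{2^n}$ (see \cite{Cur} and \cite[Appendix]{Cu}). The $s_k(i)$ are integers bounded by the square root of a norm, and
they determine $S$.

For the lower bounds, define $q_0:=1$ and $q_{t+1}:=q_t(1+4q_t^2)$. These numbers are odd, and
$q_r\ge5^{3^{r-1}}$ for $r\ge1$. Start with one of the predata of Lemma \ref{core} for $q=q_r$. For $t=r-1,\dots,1,0$ in this order,
inflate six times by $B(2q_t)$.

We claim that after the step $t$, the numbers (\ref{den}) are integers for $q=q_t$. An inflation by $B(2q_t)$ has
$\beta=q_{t+1}/q_t$. By Lemma \ref{formulas} and Example \ref{Bs}, it keeps $D$ integral and multiplies the old
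structure constants and degrees by $\beta$. The new degrees lie in $\frac12\Zz$. The new structure constants are either
of the form $\frac14\beta d_i$ or lie in $(32q_t^2)^{-1}\Zz$. Six inflations multiply the old constants by
$(q_{t+1}/q_t)^6$, and the claim follows.

Since $q_0=1$, a final inflation by $W_{C+3}$ gives a nonnegative rational modular datum, by Lemma \ref{pos}. Each inflation
by $B(s)$ adds $15$ labels, so the dimension is $n=90r+n_1$ for a constant $n_1$. The size is at least $q_r$.
Inflation keeps the entries of $S$ outside row and column $0$, so we obtain at least $q_r^2$ different matrices.
At most $(n!)^2$ of them have isomorphic fusion algebras. As $\log q_r\ge3^{r-1}$, this proves both lower bounds.
\end{proof}

\begin{rem}
The theorem determines the order of growth in Question 1 of \cite[Section 7]{Cu}, and answers Question 10
affirmatively. The data constructed in the proof have $T^2=1$, but their size is divisible by the $r$ pairwise coprime odd numbers
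$1+4q_t^2$. So the Cauchy theorem fails for Gannon's axioms, and none of these data comes from a modular category.
\end{rem}

\section{Open questions}

\begin{enumerate}
\item Are there infinitely many $S$-matrices of nonnegative modular data in some dimension? By Theorem \ref{finite},
almost all of them would have a degree whose square is a quadratic irrationality.
\item What is the smallest dimension with infinitely many fusion algebras of modular data?
We have made no attempt to keep it small.
\item Can $\Qz(\sqrt5)$ be replaced by any real quadratic field in Theorem \ref{main}?
\item What are the best constants in Theorem \ref{growth}?
\end{enumerate}

\section{Appendix}

The affine algebra of type $B_2$ at level $2$ gives a nonnegative modular datum of dimension $6$ (see
\cite[Section III]{Ga}). With the labels $0,b,Y_1,Y_2,X_1,X_2$, and after multiplying $T$ by a third root of unity, it is
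\[ S^\circ=\frac1{2\sqrt5}\begin{pmatrix}
1&1&2&2&\sqrt5&\sqrt5\\
1&1&2&2&-\sqrt5&-\sqrt5\\
2&2&\sqrt5-1&-\sqrt5-1&0&0\\
2&2&-\sqrt5-1&\sqrt5-1&0&0\\
\sqrt5&-\sqrt5&0&0&\sqrt5&-\sqrt5\\
\sqrt5&-\sqrt5&0&0&-\sqrt5&\sqrt5
\end{pmatrix}, \]
\[ T^\circ=-\diag(1,1,\zeta^2,\zeta^3,i,-i),\qquad\zeta=\exp(2\pi i/5). \]
The span of $p_+,e_{Y_1},e_{Y_2}$ is a representation of level $10$, and the span of $p_-,e_{X_1},e_{X_2}$ is one of level $4$.
We have $\sigma(S^\circ)=G^\circ S^\circ$, where $G^\circ$ exchanges $e_0$ with $-e_b$ and $e_{Y_1}$ with $-e_{Y_2}$, and
fixes $e_{X_1}$ and $e_{X_2}$.

\end{document}
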